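\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}_\alpha}
\newcommand{\X}{\mathbb{X}_\alpha}
\newcommand{\Da}{(-\Delta)^\alpha}
\newcommand{\dn}[1]{\frac{\partial^\alpha #1}{\partial \vec n^\alpha}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Boundary blow-up solutions to fractional elliptic\\[2mm]
equations by the maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\alpha\in(0,1)$, let $\Omega\subset\R^N$ ($N\ge2$) be a bounded $C^2$ domain and let $\omega$ be the surface measure of $\partial\Omega$. We give a short proof of the theorem of Chen, Hajaiej and Wang on existence, uniqueness and boundary blow-up for
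$$
\Da u+g(u)=k\dn{\omega}\quad{\rm in}\ \bar\Omega,\qquad u=0\quad{\rm in}\ \R^N\setminus\bar\Omega,
$$
where $g\ge0$ is continuous and nondecreasing and $\int_1^\infty g(s)s^{-1-\frac{1+\alpha}{1-\alpha}}ds<\infty$. The main estimate follows from two applications of the maximum principle. Two assertions in the original statement, positivity for every $k>0$ and a global lower bound uniform in $k$, are false in this generality. We find the exact condition on $g$ for each of them to hold.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\Omega$ be a bounded domain of class $C^2$ in $\R^N$, $N\ge2$, and write $\rho(x)={\rm dist}(x,\partial\Omega)$. Since the work of Keller \cite{K} and Osserman \cite{O}, it has been known that $-\Delta u+g(u)=0$ has solutions blowing up on $\partial\Omega$ when $g$ grows fast enough. The picture is different for the fractional Laplacian
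$$
\Da u(x)=\lim_{\varepsilon\to0^+}\Da_\varepsilon u(x),\qquad
\Da_\varepsilon u(x)=\int_{|y-x|>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy,
$$
with $\alpha\in(0,1)$. Even for $g\equiv0$, the problem
\begin{equation}\label{blow}
\begin{cases}
\Da u+g(u)=0&{\rm in}\ \Omega,\\
u=0&{\rm in}\ \R^N\setminus\bar\Omega,\\
u(x)\to+\infty&{\rm as}\ x\in\Omega,\ x\to\partial\Omega
\end{cases}
\end{equation}
has solutions, and these are of order $\rho^{\alpha-1}$.

Chen, Felmer and Quaas \cite{CFQ} studied (\ref{blow}) for powers by means of barriers. Abatangelo \cite{A1} developed a linear theory with singular boundary data, and solved (\ref{blow}) for nonlinearities bounded by a power with exponent less than
$$
p^*=\frac{1+\alpha}{1-\alpha}.
$$
For a class of regular nonlinearities, he observed in \cite{A2} that condition (\ref{g1}) below suffices. Chen, Hajaiej and Wang \cite{CHW} treated all continuous nondecreasing $g$ satisfying (\ref{g1}), by placing a source on the boundary. Later, Nguyen and V\'eron \cite{NV}, Bogdan, Jarohs and Kania \cite{BJK}, and Bio\v ci\'c, Vondra\v cek and Wagner \cite{BVW} obtained theories for more general boundary data or operators, based on the Martin kernel.

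The proof in \cite{CHW} solves truncated problems by the existence theorem of \cite{CH}, and passes to the limit with a Marcinkiewicz estimate and Vitali's theorem. Uniqueness comes from the Kato inequality of \cite{CV}. The longest step is the boundary estimate of the nonlinear term, for which the boundary is flattened and the Green kernel is summed over a doubly indexed family of cells. Our purpose is to prove the main theorem of \cite{CHW} without any of these steps, and without the Martin kernel.

\subsection{The method and main results}

Let $\omega$ be the $(N-1)$-dimensional Hausdorff measure on $\partial\Omega$. For $z\in\partial\Omega$, let $\vec n_z$ be the inward unit normal and put
$$
\dn{\xi}(z)=\lim_{t\to0^+}\frac{\xi(z+t\vec n_z)-\xi(z)}{t^\alpha}.
$$
Given $k>0$, the problem of \cite{CHW} is
\begin{equation}\label{P}
\begin{cases}
\Da u+g(u)=k\dn{\omega}&{\rm in}\ \bar\Omega,\\
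u=0&{\rm in}\ \R^N\setminus\bar\Omega.
\end{cases}
\end{equation}
We keep the notion of solution used there.

\begin{definition}\label{def}
The space $\X$ consists of the functions $\xi\in C(\R^N)$, supported in $\bar\Omega$, with two properties. First, $\Da\xi$ exists at every point of $\Omega$ and is bounded there. Second, some $\varphi\in L^1(\Omega,\rho^\alpha dx)$ satisfies $|\Da_\varepsilon\xi|\le\varphi$ a.e.\ in $\Omega$ for all small $\varepsilon>0$.

A weak solution of (\ref{P}) is a function $u\in L^1(\Omega)$ such that $g(u)\in L^1(\Omega,\rho^\alpha dx)$ and
\begin{equation}\label{weak}
\int_\Omega\big[u\,\Da\xi+g(u)\xi\big]\,dx=k\int_{\partial\Omega}\dn{\xi}\,d\omega,\qquad\forall\xi\in\X.
\end{equation}
\end{definition}

In \cite{CHW}, $g$ maps $\R_+$ to $\R_+$. Setting $g(s)=g(0)$ for $s<0$ has no effect on positive solutions and brings us to the following setting.

\begin{theorem}\label{teo1}
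Let $g:\R\to[0,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{g1}
\int_1^\infty g(s)s^{-1-p^*}ds<\infty.
\end{equation}

$(i)$ For each $k>0$, problem (\ref{P}) has exactly one weak solution $u_k$. It is continuous in $\Omega$, and it is positive in $\Omega$ if $g(0)=0$.

$(ii)$ The map $k\mapsto u_k(x)$ is strictly increasing for each $x\in\Omega$. There are $c_1\ge1$, depending only on $\Omega$ and $\alpha$, and $t_k>0$ such that
\begin{equation}\label{bounds}
u_k\le c_1k\rho^{\alpha-1}\quad{\rm in}\ \Omega,\qquad
u_k\ge\frac k{c_1}\rho^{\alpha-1}\quad{\rm in}\ \{x\in\Omega:\rho(x)<t_k\}.
\end{equation}
Whenever $u_k$ is positive, there is $b_k>0$ such that $u_k\ge b_k\rho^{\alpha-1}$ in all of $\Omega$.

$(iii)$ If $g$ is also locally $C^\beta$ for some $\beta>0$, then $u_k$ is a classical solution of (\ref{blow}).
\end{theorem}

This is \cite[Theorem 1.1]{CHW} with two corrections. It is stated there that $u_k$ is positive for every $k>0$ even if $g(0)>0$, and that the lower bound in (\ref{bounds}) holds in all of $\Omega$ with a constant independent of $k$. The next result shows that both corrections are necessary, and proves the two assertions in every case in which they are true.

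\begin{proposition}\label{pr1}
Let $g$ and $u_k$ be as in Theorem \ref{teo1}.

$(i)$ The solutions $u_k$ are positive in $\Omega$ for all $k>0$ if and only if $g(0)=0$.

$(ii)$ There is $b>0$ such that $u_k\ge bk\rho^{\alpha-1}$ in $\Omega$ for all $k>0$ if and only if there is $\ell>0$ such that $g(s)\le\ell s$ for all $s\ge0$.
\end{proposition}

Thus $g\equiv1$ is a counterexample to the first assertion, and $g(s)=s_+^p$ with $p\in(0,p^*)\setminus\{1\}$ is a counterexample to the second.

We now describe the method. Let $\G$ be the Green operator of $\Omega$. Problem (\ref{P}) is equivalent to $u+\G[g(u)]=kH$, where $H$ is an $\alpha$-harmonic function comparable to $\rho^{\alpha-1}$. As in \cite{CHW}, the point is to show that $\G[g(kH)]=o(H)$ at the boundary. We deduce this from an inequality in which $g$ does not appear:
\begin{equation}\label{key}
\G\big[\chi_{\{H>s\}}\big]\le Cs^{-p^*}H\quad{\rm in}\ \Omega,\qquad\forall s>0.
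\end{equation}
To prove (\ref{key}) we only evaluate the equation at two maximum points. Integrating it in $s$ against $g(2ks)\,ds/s$ produces exactly the integral (\ref{g1}). Schauder's theorem then gives a solution directly, and the same maximum principle gives uniqueness, monotonicity and positivity.

Most of the ingredients are known. The function $H$ appears in \cite{A1,CHW}, and its description by duality is taken from \cite{A1,AGV}. Schauder's theorem is applied to such integral equations in \cite{BJK,BVW}. Green potentials of functions of $\rho$ are estimated in \cite{A1,AGV,BVW} by integrating the kernel bounds. The first half of our proof of (\ref{key}) is the narrow region argument for nonlocal operators, see \cite{CLL}, and the second half is the classical domination principle, see \cite{L}. Our contribution is to combine these two into (\ref{key}) and to base the whole proof on it. Apart from Schauder's theorem, we quote only the Green kernel bounds and linear regularity for bounded data.

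Section 2 contains the maximum principle and the reduction to the integral equation. Theorem \ref{teo1} is proved in Section 3, and Proposition \ref{pr1} in Section 4.

\section{Preliminary}

Functions on $\Omega$ are extended by zero to $\R^N$. For $v\in L^1(\Omega)$, the equation $\Da v=f$ in $\Omega$ is understood in the sense of distributions unless we say otherwise. The letters $c,C$ denote positive constants which may change from line to line. Let $G_\alpha$ be the Green kernel of $\Da$ in $\Omega$, and let $\G[f](x)=\int_\Omega G_\alpha(x,y)f(y)\,dy$. We use three standard facts.

\medskip
\noindent{\bf (F1)} \cite{CS,Ku} The kernel $G_\alpha$ is symmetric, and it is bounded above and below by constant multiples of
$$
\min\big\{|x-y|^{2\alpha-N},\ \rho(x)^\alpha\rho(y)^\alpha|x-y|^{-N}\big\}.
$$
Since $\Omega$ is bounded, and $\rho(y)\le2|x-y|$ when $|x-y|\ge\rho(x)$, it follows that
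\begin{equation}\label{green}
c\rho(x)^\alpha\rho(y)^\alpha\le G_\alpha(x,y)\le C\rho(x)^\alpha|x-y|^{\alpha-N}.
\end{equation}

\noindent{\bf (F2)} \cite[Proposition 1.1, Theorem 1.2, Proposition 1.4]{RS} For $f\in L^\infty(\Omega)$, the solution $w=\G[f]$ of $\Da w=f$ in $\Omega$ is continuous in $\R^N$, and $w/\rho^\alpha$ extends continuously to $\bar\Omega$. If $f\in C_c^\infty(\Omega)$ and $\gamma>0$ is small, then
$$
[w]_{C^{2\alpha+\gamma}(B_{\rho(x)/2}(x))}\le C\rho(x)^{-\alpha-\gamma},\qquad\forall x\in\Omega,
$$
with $C$ independent of $x$.

\medskip
\noindent{\bf (F3)} \cite[Corollaries 2.4 and 2.5]{RS}, applied to mollifications. Let $v\in L^1(\Omega)\cap L^\infty_{loc}(\Omega)$ and $\Da v=f\in L^\infty_{loc}(\Omega)$. Then $v\in C^\gamma_{loc}(\Omega)$ for small $\gamma>0$. If also $f\in C^\gamma_{loc}(\Omega)$ for a small $\gamma>0$, then $v\in C^{2\alpha+\gamma}_{loc}(\Omega)$, so the equation holds pointwise.

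\medskip
Because $\partial\Omega$ is compact and $C^2$, for $x\in\Omega$ and $r>0$ we also have
\begin{equation}\label{geo}
\omega(B_r(x))\le Cr^{N-1},\quad \omega(B_{2\rho(x)}(x))\ge c\rho(x)^{N-1},\quad |B_{2\rho(x)}(x)\setminus\Omega|\ge c\rho(x)^N.
\end{equation}

\subsection{The maximum principle}

The following lemma is the usual passage from distributional to viscosity solutions; compare \cite[Remark 2.11]{RS}.

\begin{lemma}\label{mp}
Let $v\in L^1(\Omega)\cap C(\Omega)$ satisfy $\Da v=f$ in $\Omega$, where $f\in C(\Omega)$.

$(i)$ If $v$ attains its maximum over $\R^N$ at $x_0\in\Omega$, then $f(x_0)\ge c\,v(x_0)\rho(x_0)^{-2\alpha}$, where $c>0$ depends only on $\Omega$ and $\alpha$.

$(ii)$ If $v(x)\to-\infty$ as $x\to\partial\Omega$ within $\Omega$, and $f\le0$ on $\{x\in\Omega:v(x)\ge0\}$, then $v<0$ in $\Omega$.
\end{lemma}
{\bf Proof.} We claim that at a point $x_0$ as in $(i)$,
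\begin{equation}\label{touch}
f(x_0)\ge\int_{\R^N}\frac{v(x_0)-v(y)}{|x_0-y|^{N+2\alpha}}\,dy.
\end{equation}
Let $v_n$ be standard mollifications of $v$. Then $v_n\le v(x_0)$ in $\R^N$, and $v_n\to v$, $\Da v_n\to f$ uniformly near $x_0$. Choose $\sigma_n\to0^+$ with $v_n(x_0)\ge v(x_0)-\sigma_n^2$, and put
$$
w_n=v_n-\sigma_nq,\qquad q(y)=\frac{|y-x_0|^2}{1+|y-x_0|^2}.
$$
We have $w_n<w_n(x_0)$ wherever $q>\sigma_n$. So for large $n$, $w_n$ has a global maximum point $x_n$, and $x_n\to x_0$. As $\Da q$ is bounded,
$$
\int_{\R^N}\frac{w_n(x_n)-w_n(y)}{|x_n-y|^{N+2\alpha}}\,dy=\Da w_n(x_n)\to f(x_0).
$$
The integrands are nonnegative, and Fatou's lemma gives (\ref{touch}).

For $(i)$, restrict the integral in (\ref{touch}) to $B_{2\rho(x_0)}(x_0)\setminus\Omega$, where $v=0$, and use (\ref{geo}). If $(ii)$ failed, $v$ would attain a nonnegative global maximum at some $x_0\in\Omega$. Since $v$ is negative in $\Omega$ near the boundary, (\ref{touch}) would give $f(x_0)>0$, contrary to the hypothesis. \hfill$\Box$

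\subsection{The integral equation}

\begin{lemma}\label{test}
$(i)$ Every $\xi\in\X$ satisfies $\xi=\G[\Da\xi]$.

$(ii)$ If $\psi\in C_c^\infty(\Omega)$, then $\G[\psi]\in\X$.
\end{lemma}
{\bf Proof.} $(i)$ Let $f=\Da\xi$ pointwise. For $\zeta\in C_c^\infty(\Omega)$ we have $\int\zeta\,\Da_\varepsilon\xi=\int\xi\,\Da_\varepsilon\zeta$. By dominated convergence, $\Da\xi=f$ in the sense of distributions. The functions $\pm(\xi-\G[f])$ are thus $\alpha$-harmonic in $\Omega$, continuous in $\R^N$ and zero outside $\Omega$. By Lemma \ref{mp} $(i)$, neither has a positive maximum.

$(ii)$ Let $\xi=\G[\psi]$. By (F2), $|2\xi(x)-\xi(x+h)-\xi(x-h)|$ is bounded, and it is at most $C\rho(x)^{-\alpha-\gamma}|h|^{2\alpha+\gamma}$ when $|h|<\rho(x)/2$. Integrate against $|h|^{-N-2\alpha}dh$. We find that $\Da\xi=\psi$ pointwise in $\Omega$, and that $|\Da_\varepsilon\xi|\le C\rho^{-2\alpha}\in L^1(\Omega,\rho^\alpha dx)$ for all $\varepsilon>0$. \hfill$\Box$

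\begin{lemma}\label{H}
There are $H\in C(\Omega)$ and $c_0\ge1$ such that $\Da H=0$ in $\Omega$,
\begin{equation}\label{Hb}
c_0^{-1}\rho^{\alpha-1}\le H\le c_0\rho^{\alpha-1}\quad{\rm in}\ \Omega,
\end{equation}
and
\begin{equation}\label{Hd}
\int_\Omega H\,\Da\xi\,dx=\int_{\partial\Omega}\dn{\xi}\,d\omega,\qquad\forall\xi\in\X.
\end{equation}
\end{lemma}
{\bf Proof.} By (F2), $\Lambda(f)=\int_{\partial\Omega}\dn{\G[f]}\,d\omega$ is a linear functional on $L^\infty(\Omega)$. Let $f\ge0$ and $z\in\partial\Omega$, and let $x\to z$ in $\G[f](x)/\rho(x)^\alpha$. This gives
$$
c\int_\Omega\frac{\rho(y)^\alpha f(y)}{|z-y|^N}\,dy\le\dn{\G[f]}(z)\le C\int_\Omega\frac{f(y)}{|z-y|^{N-\alpha}}\,dy.
$$
On the left we used (F1) and Fatou's lemma. On the right we used (\ref{green}) and the continuity of the Riesz potential of a bounded function. For $y\in\Omega$, (\ref{geo}) yields
$$
\int_{\partial\Omega}\frac{\rho(y)^\alpha\,d\omega(z)}{|z-y|^N}\ge c\rho(y)^{\alpha-1},\qquad
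\int_{\partial\Omega}\frac{d\omega(z)}{|z-y|^{N-\alpha}}\le C\int_{\rho(y)}^\infty r^{\alpha-2}dr\le C\rho(y)^{\alpha-1}.
$$
Hence $c\int_\Omega f\rho^{\alpha-1}\le\Lambda(f)\le C\int_\Omega f\rho^{\alpha-1}$ for $f\ge0$. By $L^1$--$L^\infty$ duality, $\Lambda(f)=\int_\Omega Hf$ for a function $H$ satisfying (\ref{Hb}). Now (\ref{Hd}) follows from Lemma \ref{test} $(i)$. Taking $\xi\in C_c^\infty(\Omega)$ shows that $\Da H=0$, and (F3) shows that $H$ is continuous. \hfill$\Box$

\begin{lemma}\label{int}
Let $u\in L^1(\Omega)$ and $g(u)\in L^1(\Omega,\rho^\alpha dx)$. Then $u$ is a weak solution of (\ref{P}) if and only if
\begin{equation}\label{IE}
u+\G[g(u)]=kH\quad{\rm a.e.\ in}\ \Omega.
\end{equation}
\end{lemma}
{\bf Proof.} By (\ref{green}), $\G[1]\le C\rho^\alpha$, so $\G[g(u)]\in L^1(\Omega)$. By Lemma \ref{test} $(i)$, Fubini's theorem and (\ref{Hd}), identity (\ref{weak}) can be written as
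$$
\int_\Omega\big(u+\G[g(u)]-kH\big)\,\Da\xi\,dx=0,\qquad\forall\xi\in\X.
$$
By Lemma \ref{test} $(ii)$, every $\psi\in C_c^\infty(\Omega)$ is of the form $\Da\xi$ with $\xi\in\X$. \hfill$\Box$

\section{Proof of Theorem \ref{teo1}}

\begin{lemma}\label{level}
Inequality (\ref{key}) holds with $C$ depending only on $\Omega$ and $\alpha$.
\end{lemma}
{\bf Proof.} By monotone convergence, it is enough to bound $w=\G[f]$ for $f=\min\{1,n(H-s)_+\}$, uniformly in $n$. Let $m=w(x_0)>0$ be the maximum of $w$. By Lemma \ref{mp} $(i)$,
$$
1\ge f(x_0)\ge c\,m\,\rho(x_0)^{-2\alpha}>0.
$$
In particular $H(x_0)>s$, and so $\rho(x_0)\le(c_0/s)^{\frac1{1-\alpha}}$ by (\ref{Hb}). Therefore
$$
m\le C\rho(x_0)^{2\alpha}\le Cs^{-\frac{2\alpha}{1-\alpha}}=Cs^{1-p^*}.
$$
Next, $v=w-\frac msH$ tends to $-\infty$ at the boundary and satisfies $\Da v=f$. Where $v\ge0$ we have $H\le s$, hence $f=0$. Lemma \ref{mp} $(ii)$ gives $w<\frac msH\le Cs^{-p^*}H$. \hfill$\Box$

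\begin{lemma}\label{small}
Let $g$ be as in Theorem \ref{teo1}, $k>0$ and $F=g(kH)$. If $f$ is measurable and $0\le f\le F$, then $\G[f]/H$ is continuous in $\Omega$ and tends to $0$ at $\partial\Omega$. Moreover, $F\in L^1(\Omega,\rho^\alpha dx)$.
\end{lemma}
{\bf Proof.} Let $R>0$. At every point of $\Omega$,
$$
F\chi_{\{H>2R\}}\le\frac1{\ln2}\int_R^\infty g(2ks)\,\chi_{\{H>s\}}\,\frac{ds}s.
$$
Indeed, if $H>2R$, the interval $H/2<s<H$ alone contributes at least $F$, since $g$ is nondecreasing. Apply $\G$ and use Lemma \ref{level}:
$$
0\le\frac{\G[f]}H-\frac{\G[f\chi_{\{H\le2R\}}]}H\le C\int_R^\infty g(2ks)s^{-1-p^*}ds.
$$
By (\ref{g1}), the right-hand side tends to $0$ as $R\to\infty$. The function $f\chi_{\{H\le2R\}}$ is bounded. By (F2) and (\ref{Hb}), $\G[f]/H$ is thus a uniform limit of continuous functions vanishing at $\partial\Omega$. Finally, for any $x\in\Omega$, (\ref{green}) gives $c\rho(x)^\alpha\int_\Omega F\rho^\alpha\le\G[F](x)<\infty$. \hfill$\Box$

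\medskip
\noindent{\bf Proof of Theorem \ref{teo1}.}
{\it Existence.} Let $F=g(kH)$, and let
$$
\mathcal K=\{\theta\in L^2(\Omega):0\le\theta\le1\},\qquad
T\theta=\frac{g\big(kH-\G[\theta F]\big)}F,
$$
with $T\theta=0$ where $F=0$. The numerator lies between $0$ and $F$, so $T$ maps the convex, weakly compact set $\mathcal K$ into itself.

Suppose that $\theta_n\rightharpoonup\theta$ weakly in $\mathcal K$. Being uniformly bounded, the sequence also converges weakly-$*$ in $L^\infty(\Omega)$. By Lemma \ref{small}, $G_\alpha(x,\cdot)F\in L^1(\Omega)$ for each $x\in\Omega$, so $\G[\theta_nF]\to\G[\theta F]$ pointwise. Hence $T\theta_n\to T\theta$ pointwise, and therefore in $L^2(\Omega)$. Thus $T$ is continuous and $T(\mathcal K)$ is compact, and Schauder's theorem provides a fixed point $\theta$.

The function $u=kH-\G[\theta F]$ satisfies $g(u)=\theta F$ a.e., so (\ref{IE}) holds. By Lemma \ref{small}, $u\in L^1(\Omega)$ and $g(u)\in L^1(\Omega,\rho^\alpha dx)$. By Lemma \ref{int}, $u$ is a weak solution.

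\smallskip
{\it Boundary behavior.} Let $u$ be any weak solution. By (\ref{IE}), $u\le kH$, and so $0\le g(u)\le F$. Lemma \ref{small} shows that, after a change on a null set,
\begin{equation}\label{lim}
u\in C(\Omega),\qquad u\le kH,\qquad \lim_{x\in\Omega,\,x\to\partial\Omega}\frac{u(x)}{H(x)}=k.
\end{equation}
Together with (\ref{Hb}), this proves (\ref{bounds}) with $c_1=2c_0$. Taking $\xi\in C_c^\infty(\Omega)$ in (\ref{weak}), we also see that $\Da u=-g(u)$ in $\Omega$.

\smallskip
{\it Uniqueness and monotonicity.} Let $u$ and $\tilde u$ be weak solutions for the data $(k,g)$ and $(\tilde k,\tilde g)$, where $g$ and $\tilde g$ both satisfy the hypotheses of the theorem and $\tilde g\le g$. We claim that
\begin{equation}\label{comp}
u<\tilde u+\varepsilon H\quad{\rm in}\ \Omega,\qquad{\rm whenever}\ \varepsilon\ge0\ {\rm and}\ k<\tilde k+\varepsilon.
\end{equation}
Indeed, $v=u-\tilde u-\varepsilon H$ tends to $-\infty$ at the boundary by (\ref{lim}). Where $v\ge0$ we have $u\ge\tilde u$, so $\Da v=\tilde g(\tilde u)-g(u)\le0$ there. Lemma \ref{mp} $(ii)$ proves the claim.

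Take $\tilde g=g$. For $k=\tilde k$, letting $\varepsilon\to0^+$ and exchanging $u$ and $\tilde u$ gives uniqueness. For $k<\tilde k$, the choice $\varepsilon=0$ gives $u_k<u_{\tilde k}$.

\smallskip
{\it Positivity.} Let $g(0)=0$. The function $v=-u_k$ tends to $-\infty$ at the boundary, and $\Da v=g(u_k)$ vanishes where $v\ge0$. By Lemma \ref{mp} $(ii)$, $u_k>0$ in $\Omega$. Whenever $u_k$ is positive, (\ref{lim}) shows that $u_k/H$ has a positive infimum, and we may take $b_k=c_0^{-1}\inf_\Omega(u_k/H)$.

\smallskip
{\it Regularity.} Since $g(u_k)$ is locally bounded, (F3) shows that $u_k$ is locally H\"older continuous. If $g$ is locally $C^\beta$, then $g(u_k)\in C^\gamma_{loc}(\Omega)$ for small $\gamma>0$. By (F3) again, $u_k\in C^{2\alpha+\gamma}_{loc}(\Omega)$ and the equation holds pointwise. The blow-up at $\partial\Omega$ follows from (\ref{bounds}). \hfill$\Box$

\section{Proof of Proposition \ref{pr1}}

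Fix $x_1\in\Omega$, and suppose that $u_k\ge m$ in $\Omega$ for a constant $m\ge0$. Then (\ref{IE}) gives $g(m)\,\G[1](x_1)\le kH(x_1)$. That is,
\begin{equation}\label{nec}
g(m)\le Ck,
\end{equation}
with $C$ depending only on $\Omega$, $\alpha$ and $x_1$.

$(i)$ If all the $u_k$ are positive, take $m=0$ in (\ref{nec}) and let $k\to0^+$ to obtain $g(0)=0$. The converse is part of Theorem \ref{teo1}.

$(ii)$ If $u_k\ge bk\rho^{\alpha-1}$ for all $k>0$, then (\ref{nec}) applies with $m=\mu k$, where $\mu=b(\max_{\bar\Omega}\rho)^{\alpha-1}$. Hence $g(s)\le Cs/\mu$ for all $s>0$, and by continuity for $s=0$.

Conversely, let $g(s)\le\ell s$ for $s\ge0$. Then $g\le g_1$ on $\R$, where $g_1(s)=\ell s_+$, and $g_1$ satisfies (\ref{g1}) because $p^*>1$. Let $U$ be the weak solution for the data $(1,g_1)$. By Theorem \ref{teo1}, $U\ge b\rho^{\alpha-1}$ in $\Omega$ for some $b>0$. By homogeneity, $kU$ is the weak solution for $(k,g_1)$. Letting $\varepsilon\to0^+$ in (\ref{comp}), we conclude that $u_k\ge kU\ge bk\rho^{\alpha-1}$ in $\Omega$ for all $k>0$. \hfill$\Box$

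\end{document}
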